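# A DIRECT PROOF OF THE MAIN GAP FOR LOCALLY SATURATED SUBMODELS OF A HOMOGENEOUS STRUCTURE

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a simpler proof of the main gap theorem of Hyttinen and Shelah. Both superstable non-structure theorems are derived from one lemma on long Morley sequences. Neither triviality of regular types nor general non-structure theory is needed.

---

Fix a homogeneous $L$-structure $\mathbf M$ of strongly inaccessible power. Sets and models (elementary submodels of $\mathbf M$) have smaller power, and $a,b,c$ denote finite sequences. We write $XY$ for $X\cup Y$ and $X_Z$ for $\bigcup_{i\in Z}X_i$. By homogeneity, elementary maps between sets extend to automorphisms, and a type over a set is realized as soon as its restrictions to finite sets are.

For stable $\mathbf M$, let $\lambda=\lambda(\mathbf M)$ be the least stability cardinal and $\lambda_r$ the least regular cardinal $\ge\lambda$. Let $\kappa(\mathbf M)$ be the least $\kappa$ for which there is no strong splitting chain of length $\kappa$. Such a chain consists of $a$ and pairs $(b_i,c_i)$, $i<\kappa$, where $t(b_i,a)\ne t(c_i,a)$ and $b_i,c_i$ lie in an infinite set indiscernible over the earlier pairs. *Superstable* means $\kappa(\mathbf M)=\omega$.

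**0.1 Definition.** A model is *$\mu$-saturated* if it realizes every type, realized in $\mathbf M$, over any of its subsets of power $<\mu$. It is *locally $\mu$-saturated* if each of its finite subsets lies in a $\mu$-saturated submodel. For $\mu=\lambda$ these notions are called *$s$-saturated* and *$e$-saturated*.

Dop and depth are recalled in Definition 3.1.

**0.2 Theorem** (Hyttinen and Shelah [HS3]).

(i) *If $\mathbf M$ is superstable, without dop and shallow, then its depth $\gamma^*$ is $<(|S(\emptyset)|^\omega)^+$, and up to isomorphism there are at most $\beth_{\gamma^*}(|\alpha|+\lambda)$ $e$-saturated models of power $\aleph_\alpha$.*

(ii) *If $\mathbf M$ is superstable and deep and $\xi>\lambda$, then there are $2^\xi$ non-isomorphic $s$-saturated models of power $\xi$.*

(iii) *If $\mathbf M$ is superstable with dop, $\mu\ge\lambda$ and $\xi>\mu+\lambda^+$, then there are $2^\xi$ non-isomorphic $\mu$-saturated models of power $\xi$.*

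(iv) *If $\mathbf M$ is unstable and $\kappa>|L|$ and $\xi>2^{<\kappa}$ are regular, then there are $2^\xi$ non-isomorphic locally $\kappa$-saturated models of power $\xi$.*

(v) *If $\mathbf M$ is stable but not superstable and $\xi>\lambda_r$ is regular, then there are $2^\xi$ non-isomorphic $e$-saturated models of power $\xi$.*

*In* (iii)–(v), *for regular $\xi$, none of the models is elementarily embeddable into another.*

This covers all cases and cardinals of the main gap in [HS3]. In (ii) no ndop assumption is made, and (iii) starts from smaller cardinals. We do not reprove the remaining results of [HS3] on embeddability, namely its Theorems 2.9 and 2.10 and non-embeddability at singular $\xi$ in its Theorem 3.1.

In [HS3], the deep case rests on triviality of regular types of positive depth and on models that are primary over two trees at once. The dop case passes through a strong form of dop ([HS1], [Hy]), uniqueness of primary models and Shelah's general non-structure theory. That theory is also quoted in the unstable case. None of this is used below. Instead, Lemma 2.4 shows that a type with a long Morley sequence in a constructed model is non-orthogonal to a type realized on purpose. An isomorphism therefore matches these types, and a counting argument compares the trees or graphs that index them.

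The simplification lies mainly in Sections 4 and 5. The other sections are short forms of known arguments, included so that only the basic independence theory of [HS1] has to be assumed. Sections 1–3 adapt [Sh2] IV, V and X; see also [HM] and [GL]. The proof of Lemma 2.6(ii), and the trees and the map $h$ of Section 4, come from [HS3]. For first-order theories, [LS] also recovers trees from non-orthogonality classes, under a form of ndop. Coding by dimensions and by stationary sets is due to Shelah ([Sh2] X and VIII). Lemma 6.1 abstracts the argument of [HS3] Section 4, and the retractions in Section 6 are those of [HS2] Lemma 4.

Until Section 6, $\mathbf M$ is stable. A model is *$a$-saturated* if it realizes all Lascar strong types over its subsets of power $<\kappa(\mathbf M)$.

**0.3 Fact** ([HS1] Sections 1–3).

(i) *$\kappa(\mathbf M)\le\lambda$, and $\mathbf M$ is $\xi$-stable iff $\xi=\lambda+\xi^{<\kappa(\mathbf M)}$.*

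(ii) *An infinite order-indiscernible sequence is an indiscernible set and can be prolonged at will. For each $a$, all but $<\kappa(\mathbf M)$ of its members have the same type over $a$.*

(iii) *$s$-saturated models are $a$-saturated. If $\mathbf M$ is superstable, every $X$ lies in an $a$-saturated model of power $\le|X|+\lambda$.*

(iv) *Over $a$-saturated models, the independence relation $\downarrow$ has invariance, monotonicity, finite character, symmetry and transitivity, and free extensions exist and are unique. If $X\downarrow_{\mathcal A}Y$ and $XY\downarrow_{\mathcal A}W$, then $X\downarrow_{\mathcal A}YW$. For each $a$ there is $C\subseteq\mathcal A$ of power $<\kappa(\mathbf M)$ over which no free extension of $t(a,\mathcal A)$ splits strongly.*

For $a$-saturated $\mathcal A$, the free extensions of $t(a,\mathcal A)$ form a complete type over $\mathbf M$. We call such types *global*, and denote this one by $t(a,\mathcal A)$ as well.

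**0.4 Lemma.** *Let $p=t(a,\mathcal A)$ and $C$ be as in Fact 0.3(iv). There is $a'\in\mathcal A$ such that $p$ is the only global extension of $p\restriction Ca'$ that does not split strongly over $C$. In particular, $p$ is invariant under automorphisms fixing $Ca'$.*

**Proof.** Let $a'$ have the Lascar strong type of $a$ over $C$, and let $q$ be such an extension. Over any large enough $a$-saturated $\mathcal N$, take an independent sequence of length $\lambda$ realizing $p\restriction\mathcal N$ and $q\restriction\mathcal N$ alternately. Its terms have one Lascar strong type over $C$. Finitely many terms are jointly free from the others over $C$, and so do not distinguish between them ([HS1] 3.8(i) and 3.2(ix)). Thus the sequence is indiscernible, and $p\restriction\mathcal N=q\restriction\mathcal N$ by Fact 0.3(ii). ∎

A global type is *based on* $X$ if it is invariant over some $Y\subseteq X$ of power $<\kappa(\mathbf M)$. So the types over an $a$-saturated model correspond to the global types based on it. A *Morley sequence* of $p$ is a sequence with $b_i\models p\restriction Yb_{<i}$, for such a $Y$.

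From now on, $\mu$ is any cardinal $\ge\lambda$ if $\mathbf M$ is superstable, and $\mu=\lambda_r$ otherwise. In both cases $\mathbf M$ is $\mu$-stable.

**0.5 Lemma.**

(i) *Let $\theta\ge\kappa(\mathbf M)$, with $\theta$ regular or $\mathbf M$ superstable. If $|X|<\theta$, then all but $<\theta$ terms of a Morley sequence of $p$ of length $\theta$ realize $p\restriction X$.*

(ii) *If $p$ is based on a $\mu$-saturated $\mathcal A$ and $|X|<\mu$, then $p\restriction X$ is realized in $\mathcal A$.*

(iii) *If $\mathbf M$ is superstable, locally $\mu$-saturated models are $\mu$-saturated. In particular, so are unions of chains of $\mu$-saturated models.*

(iv) *If $\mathbf M$ is superstable or $|X|\le\mu$, then $X$ lies in a $\mu$-saturated model of power $\le|X|+\mu$.*

**Proof.** (i) Prolong the sequence by $\theta$ terms that also realize $p\restriction X$, and apply Fact 0.3(ii) to each finite part of $X$.

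(ii) $\mathcal A$ contains a Morley sequence of $p$ of length $\mu$.

(iii) Such a model is $a$-saturated. Each type over it is based on a finite set, hence on a $\mu$-saturated submodel. Apply (ii).

(iv) In the superstable case, take an $\omega$-chain of $a$-saturated models of this power, each containing Morley sequences of length $\mu$ for all types based on the previous one. The union is $\mu$-saturated by (i). Otherwise $\mu$ is regular, and a chain of length $\mu$ realizing all types will do. ∎

## 1. Constructions

**1.1 Definition.**

(i) An *isolated step* over $W$ is a sequence $b$ with a *base* $Y\subseteq W$ such that $|Y|<\mu$ and $t(b,Y)\vdash t(b,W)$. A *free step* over $W$ is a set $X$ with a $\mu$-saturated *base* $\mathcal A\subseteq W$ such that $X\downarrow_{\mathcal A}W$.

(ii) A *construction* over $W$ is a well-ordered sequence $(X_i)$ in which $X_i$ is a step over $WX_{<i}$. A set $Z$ of indices is *closed* if for every $i\in Z$ the base of $X_i$ lies in $WX_{Z\cap i}$.

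(iii) A $\mu$-saturated model constructed over $W$ by isolated steps alone is *$\mu$-primary* over $W$. For $\mu=\lambda$ we say *$s$-primary*.

Every type over a subset of $W$ of power $<\mu$ is realized by an isolated step. Otherwise a binary tree of extensions, of height the least $\sigma$ with $2^\sigma>\mu$, contradicts $\mu$-stability ([Sh1]). Anything built by isolated steps embeds over $W$ into every $\mu$-saturated model containing $W$. So primary models exist, are prime, and obey the bound in Lemma 0.5(iv).

**1.2 Lemma.** *Let $\mathcal A\subseteq W$ be $\mu$-saturated and $X\downarrow_{\mathcal A}W$. An isolated step $b$ over $W$ is also one over $WX$, with the same base $Y$. Hence $X\downarrow_{\mathcal A}\mathcal B$ whenever $\mathcal B$ is $\mu$-primary over $W$.*

**Proof.** Let $x\in X$ and $w\in W$. By Lemma 0.5(ii), some $x'\in\mathcal A$ realizes $t(x,Yw)$. All realizations of $t(b,Y)$ have the same type over $Ywx'$, so the same holds over $Ywx$. It follows that $t(X,W)\vdash t(X,Wb)$, so $X\downarrow_{\mathcal A}Wb$. Now use induction. ∎

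We say that $V$ *dominates* $B$ over $\mathcal A$ if $X\downarrow_{\mathcal A}V$ always implies $X\downarrow_{\mathcal A}B$. By Lemma 1.2, over a $\mu$-saturated $\mathcal A$, the set $V$ dominates every $\mu$-primary model over $\mathcal AV$. Domination persists over any $s$-saturated $\mathcal C\supseteq\mathcal A$ with $\mathcal C\downarrow_{\mathcal A}V$, because $X\downarrow_{\mathcal C}V$ then gives $X\mathcal C\downarrow_{\mathcal A}V$.

**1.3 Lemma.** *If $Z$ is closed, the steps outside $Z$ form a construction over $WX_Z$, with the same kinds and bases.*

**Proof.** Fix $i\notin Z$ and add the $X_j$ with $i<j\in Z$ one at a time. Suppose $X_i$ is a step over $U=WX_{<i}X_{Z\cap j}$. Note that $X_j$ is a step over $UX_i$ with base in $U$. We show that $X_i$ is a step over $UX_j$.

If $X_j$ is isolated, then $t(X_j,U)\vdash t(X_j,UX_i)$. Hence $t(X_i,U)\vdash t(X_i,UX_j)$, which suffices. If only $X_i$ is isolated, use Lemma 1.2. If both are free, with bases $\mathcal A$ and $\mathcal A'$, choose a $\mu$-saturated $\mathcal C\supseteq U$ with $X_i\downarrow_{\mathcal A}\mathcal C$ and $X_j\downarrow_{\mathcal A'}\mathcal CX_i$. Symmetry over $\mathcal C$ and transitivity give $X_i\downarrow_{\mathcal A}UX_j$. ∎

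## 2. Regular types

In Sections 2–5, $\mathbf M$ is superstable and all models are $s$-saturated. By Lemma 0.5(iii), these are exactly the $e$-saturated models. The letters $p,q,r$ denote global types.

**2.1 Lemma.** *If $(X_i)_{i\in I}$ is independent over $\mathcal A$, then for every $c$ there is a finite $J$ with $X_{I-J}\downarrow_{\mathcal A}c$. Hence for infinite $Y$ there is $J$ of power $\le|Y|$ with $X_{I-J}\downarrow_{\mathcal A}Y$.*

**Proof.** Otherwise there are independent finite sequences $x_n$, $n<\omega$, with $x_n\not\downarrow_{\mathcal A}c$. By existence and uniqueness of free extensions, there are models $\mathcal A=\mathcal A_0\subseteq\mathcal A_1\subseteq\cdots$ with $x_n\in\mathcal A_{n+1}$ and $x_n\downarrow_{\mathcal A}\mathcal A_n$. The type of $c$ over their union is based on some $\mathcal A_n$. Then $x_n\downarrow_{\mathcal A_n}c$, so $x_n\downarrow_{\mathcal A}c$, a contradiction. ∎

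**2.2 Definition.**

(i) We write $p\perp q$ if, over every model $\mathcal A$ on which both are based, realizations of $p\restriction\mathcal A$ and $q\restriction\mathcal A$ are always independent. We write $p\perp C$ if $p\perp q$ for all $q$ based on $C$. A free step $X$ with base $\mathcal A$ is *orthogonal* to $q$ if $t(x,\mathcal A)\perp q$ for all $x\in X$.

(ii) A non-algebraic $p$ is *regular* if it is invariant over a finite $d$ such that every other global extension of $p\restriction d$ is orthogonal to $p$.

Part (ii) restates [HS3] Definition 1.1 for global types. An automorphism fixing $p$ moves $d$ into any model on which $p$ is based.

**2.3 Lemma.**

(i) *If $p\not\perp q$, this is witnessed over every $\mathcal A$ on which both are based.*

(ii) *If $p$ is based on $\mathcal B\supseteq\mathcal A$, $p\perp\mathcal A$ and $C\downarrow_{\mathcal A}\mathcal B$, then $p\perp C$.*

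(iii) *If $a$ dominates $b$ over $\mathcal A$ and $q\perp t(a,\mathcal A)$, then $q\perp t(b,\mathcal A)$.*

(iv) *If $b\not\downarrow_{\mathcal A}c$, there is a finite $d\subseteq\mathcal A$ such that $b\not\downarrow_{\mathcal A}c'$ for all $c'\models t(c,db)$.*

**Proof.** (i) Let $a,b$ be witnesses over $\mathcal B$. Extending $t(ab,\mathcal B)$ freely, we may assume $\mathcal A\subseteq\mathcal B$. Let $p$ and $q$ be invariant over a finite $Y\subseteq\mathcal A$. Choose a finite $d$ with $Y\subseteq d\subseteq\mathcal B$ such that $r=t(ab,\mathcal B)$ is invariant over $d$ and $a\not\models p\restriction db$. If an automorphism $f$ fixes $Y$ and moves $d$ into $\mathcal A$, then any realization of $f(r)\restriction\mathcal A$ is a witness.

(ii) Let $p$ be invariant over $b\in\mathcal B$, and $q$ over $c\in C$. By Lemma 0.5(ii), some automorphism $f$ fixes $b$ and moves $c$ into $\mathcal A$. Then $f(p)=p\perp f(q)$.

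(iii) Domination persists over free extensions of the base.

(iv) Choose $d$ so that $p=t(b,\mathcal A)$ is invariant over $d$ and $b\not\models p\restriction dc$. ∎

**2.4 Lemma.**

(i) *Let $B$ be constructed over a $\mu$-saturated $\mathcal D$, with all free steps orthogonal to $t(c,\mathcal D)$. Then $c\downarrow_{\mathcal D}B$.*

(ii) *Let a $\mu$-saturated $\mathcal B$ be constructed over $W$, where $W$, the steps and the bases have power $\le\mu$. If $\mathcal B$ contains a Morley sequence of length $\theta>\mu$ of a non-algebraic $q$ based on $\mathcal B$, then at least $\theta$ free steps are non-orthogonal to $q$.*

**Proof.** (i) Let $U$ be the part built so far, with $c\downarrow_{\mathcal D}U$. Lemma 1.2 handles an isolated step. For a free step $X$ with base $\mathcal A$, let $\mathcal C$ be $\mu$-primary over $U$. By Lemma 1.2, $c\downarrow_{\mathcal D}\mathcal C$ and $X\downarrow_{\mathcal A}\mathcal C$. Orthogonality gives $c\downarrow_{\mathcal C}X$, so $c\downarrow_{\mathcal D}UX$.

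(ii) Suppose not. Closing off in $\omega$ rounds with Lemma 0.5(iii),(iv), we get a closed $Z$ of power $<\theta$ that contains all free steps non-orthogonal to $q$, and such that $\mathcal D=WX_Z$ is $\mu$-saturated and $q$ is based on it. By Lemma 0.5(i), some $c\in\mathcal B$ realizes $q\restriction\mathcal D$. By Lemma 1.3 and (i), $c\downarrow_{\mathcal D}\mathcal B$. So $q$ is algebraic, a contradiction. ∎

**2.5 Corollary.** *A type $q$ is non-orthogonal to only finitely many members of a pairwise orthogonal family.*

**Proof.** Suppose $p_n$, $n<\omega$, are counterexamples. Over a model $\mathcal A$ on which all these types are based, choose $c\models q\restriction\mathcal A$ and $b_n\models p_n\restriction\mathcal A$ with $b_n\not\downarrow_{\mathcal A}c$. By induction and Lemma 2.4(i), the $b_n$ are independent. This contradicts Lemma 2.1. ∎

**2.6 Lemma.**

(i) *If $\mathcal A\subsetneq\mathcal B$, then $t(b,\mathcal A)$ is regular for some $b\in\mathcal B$.*

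(ii) *If $p=t(a,\mathcal A)$ is regular and $b\downarrow_{\mathcal A}c$, then $a\downarrow_{\mathcal A}b$ or $a\downarrow_{\mathcal A}c$. Hence, for regular $p$, if $q\not\perp p$ and $p\not\perp r$, then $q\not\perp r$.*

(iii) *If $p$ is regular and $p\not\perp\mathcal A$, then $p\not\perp q$ for some regular $q$ based on $\mathcal A$.*

(iv) *Let $b\in\mathcal B\supseteq\mathcal A$ and let $q$ be based on $\mathcal A$. If $q$ and $t(b,\mathcal A)$ are regular and non-orthogonal, then $q\restriction\mathcal A$ is realized in $\mathcal B$.*

**Proof.** (i) We first find an element $b\in\mathcal B-\mathcal A$ and a finite $d\subseteq\mathcal A$ such that $p=t(b,\mathcal A)$ is invariant over $d$ and every realization of $p\restriction d$ in $\mathcal B-\mathcal A$ realizes $p\restriction\mathcal A$.

Suppose there are none. Given $p_n=t(b_n,\mathcal A)$ and $C_n\subseteq d_n=C_na'$ as in Lemma 0.4, we get $b_{n+1}\in\mathcal B-\mathcal A$ whose type $p_{n+1}\ne p_n$ extends $p_n\restriction d_n$. So $p_{n+1}$ splits strongly over $C_n$. Move a witnessing pair into $\mathcal A$, and put it and $d_n$ into $C_{n+1}$. A realization of $\bigcup_np_n\restriction d_n$ now contradicts $\kappa(\mathbf M)=\omega$.

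To see that $p$ is regular, let $q\ne p$ extend $p\restriction d$, with $q\not\perp p$. Conjugating over $d$, we may assume that $q$ is based on $\mathcal A$. Take $c\models q\restriction\mathcal A$ with $b\not\downarrow_{\mathcal A}c$. Take $d'\supseteq d$ as in Lemma 2.3(iv), with $q\restriction d'\ne p\restriction d'$. A realization of $t(c,d'b)$ in $\mathcal B$ lies outside $\mathcal A$ and contradicts the choice of $d$.

(ii) Suppose $a$ depends on both. By Lemma 1.2 there are models $\mathcal B\supseteq\mathcal Ab$ and $\mathcal C\supseteq\mathcal Ac$ with $\mathcal B\downarrow_{\mathcal A}\mathcal C$. Let $a_n\models t(a,\mathcal B)\restriction\mathcal B\mathcal Caa_{<n}$. Each $a_n$ depends on $b$ over $\mathcal A$, so by Lemma 2.1 there is a least $n$ with $a_n\not\downarrow_{\mathcal A}a_{<n}$. By indiscernibility, $a\not\downarrow_{\mathcal A}a_{<n}$.

Since $\mathcal Ba_{<n}\downarrow_{\mathcal A}\mathcal C$, the sequence $a_{<n}$ consists of independent realizations of $p\restriction\mathcal C$. By regularity $t(a,\mathcal C)\perp p$, so $a\downarrow_{\mathcal C}a_{<n}$ by Lemma 2.4(i). Transitivity gives $a_{<n}\downarrow_{\mathcal A}a$, a contradiction. The last sentence of (ii) follows by Lemma 2.3(i).

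(iii) Let $p$ be invariant over $d_0$. Let $d_0,d_1,\dots$ be independent realizations of its type over $\mathcal A$, and $p=p_0,p_1,\dots$ the corresponding conjugates of $p$. All are non-orthogonal to one type based on $\mathcal A$. By Corollary 2.5 and indiscernibility, $p_0\not\perp p_1$. By Lemma 0.5(ii), an automorphism fixing $d_0$ moves $d_1$ into $\mathcal A$. Let $q$ be the image of $p_1$.

(iv) Take $c\models q\restriction\mathcal A$ with $b\not\downarrow_{\mathcal A}c$. Let $d$ be as in Lemma 2.3(iv) and also witness the regularity of $q$. Let $c'\in\mathcal B$ realize $t(c,db)$. By (ii), $c\not\downarrow_{\mathcal A}c'$. So $t(c',\mathcal A)\not\perp q$, and hence $t(c',\mathcal A)=q$. ∎

## 3. Superstable with ndop

Trees in Sections 3 and 4 have a root, and their nodes have finite height. The predecessor of $s$ is $s^-$, and $s$ is a *child* of $s^-$. In a tree without infinite branches, $\operatorname{rk}(t)=\sup\{\operatorname{rk}(s)+1: s^-=t\}$.

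**3.1 Definition.**

(i) $\mathbf M$ has *dop* (that is, $\lambda$-dop) if there are $\mathcal A_0\subseteq\mathcal A_1\cap\mathcal A_2$ with $\mathcal A_1\downarrow_{\mathcal A_0}\mathcal A_2$, an $s$-primary $\mathcal A_3$ over $\mathcal A_1\mathcal A_2$, and a non-algebraic $p$ based on $\mathcal A_3$ with $p\perp\mathcal A_1$ and $p\perp\mathcal A_2$.

(ii) A *regular free tree* is a family $(\mathcal A_t)_{t\in T}$ of models of power $\lambda$ such that, whenever $s^-=t$:

- $\mathcal A_s$ is $s$-primary over $\mathcal A_ta_s$ for some $a_s$;
- $t(a_s,\mathcal A_t)$ is regular, and is orthogonal to $\mathcal A_{t^-}$ unless $t$ is the root;
- $\mathcal A_s\downarrow_{\mathcal A_t}\bigcup\{\mathcal A_u:u\not\ge s\}$.

(iii) $\mathbf M$ is *deep* if some regular free tree has an infinite branch. Otherwise it is *shallow*, and its *depth* $\gamma^*$ is the supremum of $\operatorname{rk}(\text{root})+1$ over these trees.

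By Lemma 1.3, the third condition in (ii) holds once each $\mathcal A_s$ is free over $\mathcal A_{s^-}$ from the earlier models, in one well-ordering of $T$ extending the tree order. By uniqueness of free extensions, coherent isomorphisms between the models of two such trees have an elementary union.

**3.2 Theorem.** *If $\mathbf M$ does not have dop, then every model $\mathcal B$ is $s$-primary and minimal over the union of a regular free tree.*

**Proof.** Take a maximal regular free tree in $\mathcal B$, with union $N$, and well-order it as above. Build a continuous chain $(\mathcal B_i)$ starting from the root model. At the node $s$, add a copy of $\mathcal A_s$ free from $\mathcal B_i$ over the copy of $\mathcal A_{s^-}$, and let $\mathcal B_{i+1}$ be $s$-primary over the result. After an automorphism, the copies are the $\mathcal A_s$ themselves.

By Lemma 1.3, $\mathcal B^*=\bigcup_i\mathcal B_i$ is $s$-primary over $N$. So we may place it inside any given model between $N$ and $\mathcal B$, and it suffices to show that then $\mathcal B^*=\mathcal B$.

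**Claim.** Every regular $p$ based on $\mathcal B^*$ is non-orthogonal to some $\mathcal A_t$.

**Proof.** We use induction on the least $i$ such that $p$ is based on $\mathcal B_i$. The case $i=0$ is trivial, and $i$ is not a limit. If $i=j+1$, then, as dop fails, $p$ is non-orthogonal to the new $\mathcal A_s$ or to $\mathcal B_j$. In the second case apply Lemma 2.6(iii), the induction hypothesis and Lemma 2.6(ii). ∎ Claim.

Suppose $\mathcal B^*\ne\mathcal B$, and choose $b\in\mathcal B$ with $p=t(b,\mathcal B^*)$ regular. Take $t$ minimal with $p\not\perp\mathcal A_t$, and a regular $q\not\perp p$ based on $\mathcal A_t$. By Lemma 2.6(ii), $q\perp\mathcal A_{t^-}$ unless $t$ is the root. By Lemma 2.6(iv), some $c\in\mathcal B$ realizes $q\restriction\mathcal B^*$. By Lemma 1.2, an $s$-primary model over $\mathcal A_tc$ inside $\mathcal B$ can be added to the tree. This contradicts maximality. ∎

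**Proof of Theorem 0.2(i).** Put $\chi=|\alpha|+\lambda$. We claim that, up to isomorphism over a given root model, there are at most $\beth_{\beta+1}(\chi)$ regular free trees of power $\le\aleph_\alpha$ and rank $\le\beta$.

A model of power $\lambda$ has at most $2^\lambda$ extensions of that power, up to isomorphism over it. So for $\beta>0$ there are, by induction, at most $\beth_\beta(\chi)$ possibilities for a child of the root together with the tree above it. Each occurs with one of at most $\chi$ multiplicities. This proves the claim. The root model is unique up to isomorphism, so Theorem 3.2 gives the bound $\beth_{\gamma^*}(\chi)$.

It remains to bound $\gamma^*$. For regular $p$ and $q$, write $q<p$ if there are $\mathcal A$ of power $\lambda$ and $a$ with $p=t(a,\mathcal A)$ such that $q\perp\mathcal A$ and $q$ is based on an $s$-primary model over $\mathcal Aa$.

Any two choices of $\mathcal A$ are conjugate by an automorphism fixing $p$. Indeed, by back and forth, each is isomorphic to a common extension of power $\lambda$, over a finite set on which $p$ is based. Hence an infinite descending sequence of conjugacy classes would yield an infinite branch. So $<$ is well-founded on conjugacy classes.

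By Lemma 0.5(i), a global type is determined by a Morley sequence of length $\omega$. So there are at most $|S(\emptyset)|^\omega$ classes, and the height of $<$ is less than $(|S(\emptyset)|^\omega)^+$. In any regular free tree, $\operatorname{rk}(s)$ is at most the $<$-rank of $t(a_s,\mathcal A_{s^-})$. The bound on $\gamma^*$ follows. ∎

## 4. Superstable and deep

In this section $\mathbf M$ is deep and $\xi>\lambda$. Nothing is assumed about dop.

**Proof of Theorem 0.2(ii).** Fix an infinite branch $(\mathcal A_n)_{n<\omega}$ of a regular free tree, and let $p_n=t(a_{n+1},\mathcal A_n)$.

For non-empty $X\subseteq\xi-\{0\}$, define a tree $T_X$ of power $\xi$ as follows. The root has $\xi$ children of each rank in $X$, and no others. Any other node of rank $\alpha$ has $\xi$ children of each rank $<\alpha$. Copy the branch freely along $T_X$. This gives a regular free tree $(\mathcal A_t)$ and copies $p_t$ of the $p_n$, with $t(a_s,\mathcal A_t)=p_t$ when $s^-=t$. Let $\mathcal B_X$ be $s$-primary over the union. It has power $\xi$. We need two observations.

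(1) *The $p_t$ are pairwise orthogonal.* If $u\not\ge t$, then $\mathcal A_u\downarrow_{\mathcal A_{t^-}}\mathcal A_t$, and Lemma 2.3(ii) applies.

(2) *If $u\ge s$, then $a_s$ dominates $\mathcal A_u$ over $\mathcal A_{s^-}$.* For $u=s$ this is Lemma 1.2. Suppose $Y\downarrow_{\mathcal A_{s^-}}\mathcal A_u$ and $v^-=u$. Since $p_u\perp\mathcal A_{s^-}$, we have $Y\downarrow_{\mathcal A_u}a_v$, and so $Y\downarrow_{\mathcal A_{s^-}}\mathcal A_v$.

Suppose $\mathcal B_X\cong\mathcal B_{X'}$. We may assume that the two models are equal, and we mark the data of the second tree with primes. Call a node *inner* if it is not a leaf.

For inner $t$, the children of $t$ give a Morley sequence of $p_t$ of length $\xi$. By Lemmas 2.4(ii) and 2.3(iii), $p_t\not\perp p'_{h(t)}$ for some inner node $h(t)$. By (1) and Lemma 2.6(ii), this node is unique. By symmetry, $h$ is a bijection between the inner nodes of the two trees.

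**Claim.** Let $U$ be a set of $\lambda^+$ inner children of $t$. After shrinking $U$ to a subset of the same power, there are distinct children $v_s\le h(s)$ of $h(t)$, for $s\in U$. Moreover, if $\mathcal C\supseteq\mathcal A_t\mathcal A'_{h(t)}$ has power $\lambda$, then $a_s\not\downarrow_{\mathcal C}a'_{v_s}$ for all but at most $\lambda$ of the $s\in U$.

**Proof.** The downward closure of $h[U]$ has power $\lambda^+$, so some node $w$ has $\lambda^+$ children in it. Shrinking $U$, we get distinct children $v_s\le h(s)$ of $w$.

Let $\mathcal C\supseteq\mathcal A_t\mathcal A'_w$ have power $\lambda$. By Lemma 2.1, with at most $\lambda$ exceptions,
$$a_s\downarrow_{\mathcal A_t}\mathcal C\quad\text{and}\quad a'_{v_s}\downarrow_{\mathcal A'_w}\mathcal C.$$
Suppose $a_s\downarrow_{\mathcal C}a'_{v_s}$ for such an $s$. By (2), $a_s\downarrow_{\mathcal C}\mathcal A'_{h(s)}$. By transitivity and Lemma 1.2, $\mathcal A_s\downarrow_{\mathcal A_t}\mathcal A'_{h(s)}$. Lemma 2.3(ii) then gives $p_s\perp p'_{h(s)}$, which is false.

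So $a_s\not\downarrow_{\mathcal C}a'_{v_s}$. In particular $p_t\not\perp p'_w$, that is, $w=h(t)$. ∎ Claim.

It follows by induction that $\operatorname{rk}(t)\le\operatorname{rk}(h(t))$. Indeed, $h(t)$ has rank at least $1$. If $t$ has a child of rank $\beta\ge1$, it has $\lambda^+$ of them, and for one of these $h(s)>h(t)$. So $\operatorname{rk}(h(t))>\beta$. By symmetry $h$ preserves rank, and therefore maps root to root.

Let $\alpha\in X$. Apply the Claim to $\lambda^+$ children of the root that have rank $\alpha$. Then apply it to $h^{-1}$ and the resulting nodes $v_s$. For $\lambda^+$ many $s$ we get distinct children $s^*\le h^{-1}(v_s)$ of the root.

Let $\mathcal C$ of power $\lambda$ contain both root models. By the Claim and Lemma 2.1, we can choose $s$ so that:

- $t(a'_{v_s},\mathcal C)$ is the regular type attached to the second root;
- $a'_{v_s}$ depends over $\mathcal C$ on each of $a_s$ and $a_{s^*}$;
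- $a_s\downarrow_{\mathcal C}a_{s^*}$ unless $s=s^*$.

By Lemma 2.6(ii), $s=s^*$. Hence
$$\alpha=\operatorname{rk}(h(s))\le\operatorname{rk}(v_s)=\operatorname{rk}(h^{-1}(v_s))\le\operatorname{rk}(s)=\alpha.$$
As $v_s$ is a child of the root, $\alpha\in X'$. By symmetry $X=X'$. ∎

## 5. Superstable with dop

In this section $\mathbf M$ has dop, $\mu\ge\lambda$ and $\xi>\mu+\lambda^+$. Here and in Section 6 we use the following fact.

$(*)$ *A stationary subset of a regular $\theta>\omega$ has $2^\theta$ subsets such that $S-S'$ is stationary for any distinct $S,S'$ among them.*

To see this, split the set into $\theta$ stationary pieces by Solovay's theorem, and take unions along $2^\theta$ pairwise incomparable subsets of $\theta$.

**Proof of Theorem 0.2(iii).** Let $\mathcal A_0,\dots,\mathcal A_3$ and $p$ witness dop. We may assume that $p$ is regular: apply Lemmas 2.6(i) and 2.3(iii) to an $s$-primary model over $\mathcal A_3$ and a realization of $p\restriction\mathcal A_3$.

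We may also assume that the models have power $\lambda$. For this, close off in $\omega$ rounds to get submodels $\mathcal A_i^*\subseteq\mathcal A_i$ of power $\lambda$ such that $\mathcal A_0^*\subseteq\mathcal A_1^*\cap\mathcal A_2^*$, $\mathcal A_1^*\downarrow_{\mathcal A_0^*}\mathcal A_0$, $p$ is based on $\mathcal A_3^*$, and $\mathcal A_3^*$ is built over $\mathcal A_1^*\mathcal A_2^*$ by part of the given construction, with the same bases.

Build a continuous chain $(\mathcal E_\alpha)_{\alpha\le\xi}$ of $\mu$-saturated models, with $\mathcal A_0\subseteq\mathcal E_0$ and $|\mathcal E_\alpha|\le\mu+|\alpha|$. At stage $\alpha$, let $V_\alpha$ be a copy over $\mathcal A_0$ of $\mathcal A_1$ if $\alpha$ is a successor, and of $\mathcal A_2$ otherwise, with $V_\alpha\downarrow_{\mathcal A_0}\mathcal E_\alpha$. Let $\mathcal E_{\alpha+1}$ be $\mu$-primary over $\mathcal E_\alpha V_\alpha$.

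An *edge* is a pair $e=(\alpha,\delta)$ with $\alpha<\delta<\xi$, where $\alpha$ is a successor and $\delta$ is a limit. We call $\delta$ its *top*. The natural map $\mathcal A_1\mathcal A_2\to V_\alpha V_\delta$ is elementary, and it extends to an embedding of $\mathcal A_3$ into $\mathcal E_{\delta+1}$. Let $\mathcal A_e$ and $p_e$ be the images of $\mathcal A_3$ and $p$.

**Claim 1.** Suppose $\mathcal A_0V_\Delta\subseteq\mathcal C$ and $V_\Gamma\downarrow_{\mathcal A_0}\mathcal C$. If $e$ has one end $\beta\in\Gamma$ and its other end $\gamma$ is in $\Gamma\cup\Delta$, then $p_e\perp\mathcal C$.

**Proof.** We have $V_\beta\downarrow_{\mathcal A_0}\mathcal CV_\gamma$, so $\mathcal C\downarrow_{V_\gamma}V_\beta$. By Lemma 1.2, $\mathcal C\downarrow_{V_\gamma}\mathcal A_e$. Since $p_e\perp V_\gamma$, Lemma 2.3(ii) applies. ∎ Claim 1.

Taking $\mathcal C=\mathcal A_{e'}$, with $\Delta$ the ends of $e'$ and $\Gamma=\xi-\Delta$, we see that the $p_e$ are pairwise orthogonal.

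If $\xi$ is regular, let $(\xi_k)$ be the sequence with the single term $\xi$. Otherwise let it be a cofinal sequence of regular cardinals below $\xi$ with $\xi_k>\mu+\lambda^++\sup_{l<k}\xi_l$. For each $\delta<\xi$ of cofinality $\lambda^+$, fix a cofinal set $L_\delta\subseteq\delta$ of successor ordinals, of order type $\lambda^+$.

Let $S=(S_k)$, where $S_k$ is a set of ordinals of cofinality $\lambda^+$ strictly between $\sup_{l<k}\xi_l$ and $\xi_k$. Put
$$G_k(S)=\{(\alpha,\delta):\delta\in S_k,\ \alpha\in L_\delta\}.$$
Over $\mathcal E_\xi$, add $\xi_k$ free realizations of $p_e$ for every $k$ and every $e\in G_k(S)$. Let $\mathcal B_S$ be $\mu$-primary over the result. It has power $\xi$ and is constructed over $\mathcal E_0$ as in Lemma 2.4(ii). The free steps are the $V_\alpha$ and these realizations.

Since $\prod_k2^{\xi_k}=2^\xi$, by $(*)$ it suffices to prove the following.

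**Claim 2.** Suppose $S_k-S'_k$ is stationary in $\theta=\xi_k$. Then $\mathcal B_S\not\cong\mathcal B_{S'}$. If $\xi$ is regular, $\mathcal B_S$ is not elementarily embeddable into $\mathcal B_{S'}$.

**Proof.** Suppose otherwise. Move the second construction by an automorphism and mark its data with primes. Then $\mathcal B_S\subseteq\mathcal B'$, with equality if $\xi$ is singular.

We first match the edges. Call $e\in G_k(S)$ *exceptional* if $p_e\not\perp\mathcal A'_0$. By Corollary 2.5 there are at most $\lambda$ such edges. For any other $e\in G_k(S)$, Lemma 2.4(ii) gives $\theta$ free steps of $\mathcal B'$ non-orthogonal to $p_e$, and none of them is a $V'_\alpha$. By Lemma 2.6(ii) they all realize a single type $p'_{h(e)}$, and $h$ is injective. Thus $h(e)\in G_l(S')$ for some $l\ge k$.

In fact $l=k$. For regular $\xi$ there is nothing to prove. For singular $\xi$, there are $\xi_l$ free steps of $\mathcal B_S$ non-orthogonal to $p'_{h(e)}$, hence to $p_e$. But only $\theta$ free steps of $\mathcal B_S$ are non-orthogonal to $p_e$.

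The following hold for all $\delta$ in a club of $\theta$:

(a) if $e$ is exceptional, or the top of $h(e)$ is $<\delta$, then the top of $e$ is $<\delta$;

(b) $V'_{[\delta,\theta)}\downarrow_{\mathcal A'_0}\mathcal E_\delta\mathcal E'_\delta$;

(c) $\mathcal E'_\delta\downarrow_{\mathcal E_\delta}\mathcal E_\theta$.

Here (a) uses the injectivity of $h$, (b) uses Lemma 2.1, and (c) holds because types are based on finite sets. Fix $\delta\in S_k-S'_k$ in this club.

Let $\mathcal C_0$ be $s$-primary over $\mathcal E_\delta\mathcal E'_\delta$. By (b) and Lemma 1.2, $V'_{[\delta,\theta)}\downarrow_{\mathcal A'_0}\mathcal C_0$, so these $V'_\alpha$ are independent over $\mathcal C_0$. By (c) and Lemma 1.2, $V_\delta\downarrow_{\mathcal E_\delta}\mathcal C_0$. So $V_\delta$, a set of power $\lambda$, dominates $\mathcal E_{\delta+1}$ over $\mathcal C_0$.

Let $\mathcal C_1$ be $s$-primary over $\mathcal C_0\mathcal E_{\delta+1}$. By Lemma 2.1, after discarding at most $\lambda$ indices from $[\delta,\theta)$, the remaining $V'_\alpha$ are jointly free from $\mathcal C_1$ over $\mathcal A'_0$. For $n\ge1$, let $\mathcal C_{n+1}$ be $s$-primary over $\mathcal C_n$ and the $V'_\alpha$ discarded so far. Discard at most $\lambda$ more indices, so that the rest stay free from $\mathcal C_{n+1}$.

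Let $\mathcal C=\bigcup_n\mathcal C_n$ and let $D$ be the set of discarded indices. Then $|D|\le\lambda$, and Claim 1 applies to the second construction with $\Delta=\delta\cup D$ and $\Gamma=\theta-\Delta$.

For $\alpha\in L_\delta$, the edge $h(\alpha,\delta)$ is defined by (a). The type $p_{(\alpha,\delta)}$ is based on $\mathcal C$, so by Claim 1 both ends of $h(\alpha,\delta)$ lie in $\delta\cup D$. By (a), and since $\delta\notin S'_k$, its top $\gamma$ is $>\delta$. Thus $\gamma\in D$, and the other end lies in $L_\gamma\cap(\delta\cup D)$, a set of power $\le\lambda$. This leaves at most $\lambda$ values for $h(\alpha,\delta)$. But $h$ is injective and $|L_\delta|=\lambda^+$, a contradiction. ∎ Claim 2. ∎

## 6. Unstable or strictly stable

In this section $\xi>\omega$ is regular. For each $\delta<\xi$ of cofinality $\omega$, fix an increasing cofinal $\eta_\delta:\omega\to\delta$. For a set $S$ of such ordinals, put
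$$J=\xi^{<\omega}\cup\{\eta_\delta:\delta\in S\},\qquad J^\delta=\{\nu\in J:\sup\operatorname{rng}\nu<\delta\}.$$
Let $[\nu]$ be the set of initial segments of $\nu$, including $\nu$. Let $P=P_S$ consist of the non-empty finite unions of sets $[\nu]$ with $\nu\in J$. It is closed under intersection and well-founded under inclusion.

If $\delta\notin S$ is a limit, every node outside $J^\delta$ has a longest initial segment in $J^\delta$. Hence $u\cap J^\delta\in P$ for all $u\in P$.

**6.1 Lemma.** *Suppose that for every $S$ we have an increasing family $(\mathcal B_u)_{u\in P}$ of models with union $\mathcal B_S$, sequences $c_\nu$ ($\emptyset\ne\nu\in\xi^{<\omega}$) and $a_\delta$ ($\delta\in S$) in $\mathcal B_S$, and equivalence relations $E_v$ ($v\in P$) on the finite sequences from $\mathcal B_S$, each with $<\xi$ classes. Assume:*

(a) *if $\delta\in S$, $\nu^\frown\beta\subseteq\eta_\delta$ and $\alpha<\beta$, then $t(c_{\nu^\frown\alpha},a_\delta)\ne t(c_{\nu^\frown\beta},a_\delta)$;*

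(b) *if $\delta\notin S$ is a limit, $b\in\mathcal B_u$, $w\subseteq J^\delta$, and $c,c'\in\mathcal B_w$ are $E_{u\cap J^\delta}$-equivalent, then $t(c,b)=t(c',b)$.*

*If $S-S'$ is stationary, there is no elementary $F:\mathcal B_S\to\mathcal B_{S'}$.*

**Proof.** Suppose $F$ exists. Below, $J^\delta$, $\mathcal B_u$ and $E_v$ refer to $S'$. For a club of $\delta$, each $F(c_\nu)$ with $\nu\in\delta^{<\omega}$ lies in some $\mathcal B_w$ with $w\subseteq J^\delta$. For $\delta\in S-S'$ in this club, choose $u_\delta$ with $F(a_\delta)\in\mathcal B_{u_\delta}$. By Fodor's lemma, $u_\delta\cap J^\delta$ has a constant value $v$ on a stationary set $S^*$.

The finite initial segments of the $\eta_\delta$, $\delta\in S^*$, form a tree of power $\xi$. So some $\nu$ has $\xi$ children in this tree. For two of them, with $\alpha<\beta$, the sequences $F(c_{\nu^\frown\alpha})$ and $F(c_{\nu^\frown\beta})$ are $E_v$-equivalent. Choose $\delta\in S^*$ with $\nu^\frown\beta\subseteq\eta_\delta$. By (b), these two sequences have the same type over $F(a_\delta)$. This contradicts (a). ∎

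By $(*)$, it remains to build such models of power $\xi$ with the required saturation.

**Proof of Theorem 0.2(iv).** As $\mathbf M$ is unstable, some formula $\varphi(x,y)$ linearly orders sequences of every length $<|\mathbf M|$ in $\mathbf M$ ([Sh2] I.2.10). Expand $\mathbf M$ to $\mathbf M^*$ by $2^{<\kappa}$ functions whose values at any finite sequence list a $\kappa$-saturated model containing it.

Morley's omitting types argument ([Sh2] VII.5) gives, for every linear order $I$, a structure generated by $\varphi$-ordered indiscernibles $(x_i)_{i\in I}$ whose finite subsequences have types realized in $\mathbf M^*$. By homogeneity, its $L$-reduct may be taken to be a model. It is locally $\kappa$-saturated.

Let $I$ have two points $\nu^l<\nu^r$ for each $\nu\in J$. The interval of a proper extension of $\nu$ lies inside that of $\nu$. Incomparable nodes have disjoint intervals, ordered lexicographically. Let $\mathcal B_u$ be generated by the indiscernibles at the points of $u$. Put $c_\nu=(x_{\nu^l},x_{\nu^r})$ and $a_\delta=x_{\eta_\delta^l}$. Then $|\mathcal B_S|=\xi$, and $\varphi$ witnesses (a).

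Represent each finite sequence by terms in the points of $J^\gamma$, with $\gamma$ least possible. Call two sequences $E_v$-equivalent if they use the same terms and their arguments have the same order type over the points of $v$. These points form finitely many monotone sequences, so there are at most $2^{<\kappa}$ classes.

For (b), let $\rho\in u-J^\delta$, and let $\nu$ be its longest initial segment in $J^\delta$. A point of $J^\delta$ lies below $\rho^l$ iff it lies below $\rho^r$, iff it lies below $\nu^r$. So the arguments of $c$ and $c'$ have the same order type over all points of $u$. Indiscernibility gives (b). ∎

**Proof of Theorem 0.2(v).** Now $\mu=\lambda_r$ is regular and uncountable. Let $a$ and the pairs $e_n$, $n<\omega$, form a strong splitting chain. Well-order $P$ so as to extend inclusion. We define $\mu$-saturated models $\mathcal B_u$ of power $\le\mu$ in this order.

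At stage $u$, start from $\bigcup_{v\subsetneq u}\mathcal B_v$. If $u=[\nu]$ and $\nu$ has length $n+1<\omega$, first add a pair $c_\nu$ such that:

- $(c_{\nu\restriction1},\dots,c_\nu)$ has the type of $(e_0,\dots,e_n)$;
- the two halves of $c_\nu$ have the same type over $\mathcal B_{[\nu\restriction n]}$;
- $c_\nu$ is free over $\mathcal B_{[\nu\restriction n]}$ from everything built so far.

For the first two conditions, copy the indiscernible set containing $e_n$, prolong it to power $\mu^+$, and use $\mu$-stability. For the third, take a free extension. In all cases, let $\mathcal B_u$ be $\mu$-primary over the resulting set. Then $\mathcal B_S$ is $e$-saturated and has power $\xi$.

List all the sequences added, in order, as $(b_i)$. Let $u_i$ be the stage of $b_i$, and $Y_i$ its base. For $b_i=c_\nu$, let $Y_i\subseteq\mathcal B_{[\nu\restriction n]}$ be a set of power $<\mu$ over which $t(c_\nu,\mathcal B_{[\nu\restriction n]})$ is invariant.

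Cover $Y_i$ by $b_{Z_i}$, where $Z_i\subseteq\{j<i:u_j\subseteq u_i\}$ has power $<\mu$. Call $Z$ *small* if $|Z|<\mu$ and $Z_i\subseteq Z$ for all $i\in Z$. Any $<\mu$ indices lie in a small set.

**Claim.** (1) For small $Z$ and $w\in P$, there is an elementary map $f$ on $b_Z$ with $f(b_j)=b_j$ if $u_j\subseteq w$, and $f(b_j)\in\mathcal B_{u_j\cap w}$ otherwise.

(2) If $b_i$ is an isolated step, then $t(b_i,Y_i)\vdash t(b_i,b_{<i})$.

**Proof.** Assume (2) below $i$. We prove (1) for $Z\subseteq i$, defining $f(b_j)$ by recursion on $j\in Z$. Put $X=b_{Z\cap j}$, and note that $f(X)\subseteq b_{<j}$.

If $u_j\subseteq w$, then $f$ fixes $Y_j$. By isolation or invariance, $t(b_j,b_{<j})$ does not split over $Y_j$. So we may put $f(b_j)=b_j$.

Otherwise $f(Y_j)$ lies in $\mathcal B_{u_j\cap w}$, a $\mu$-saturated model completed at an earlier stage. This model realizes $f(t(b_j,X))$: by (2) if $b_j$ is isolated, and by Lemma 0.5(ii) if $b_j=c_\nu$. Let $f(b_j)$ be such a realization.

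For (2) at $i$, let $x\in b_{<i}$. Apply (1) with $w=u_i$ to a small $Z\subseteq i$ that includes $Z_i$ and covers $x$. Then $f$ fixes $Y_i$ and sends $x$ into the set over which $b_i$ was isolated. So $t(b_i,Y_i)$ has only one extension over $Y_if(x)$, and hence only one over $Y_ix$. ∎ Claim.

For $\delta\in S$, use saturation to choose $a_\delta\in\mathcal B_{[\eta_\delta]}$ that distinguishes the halves of every $c_{\eta_\delta\restriction(n+1)}$. In the situation of (a), apply (1) with $w=[\nu^\frown\alpha]$. The map fixes $c_{\nu^\frown\alpha}$ and sends $a_\delta$ into $\mathcal B_{[\nu]}$. So $a_\delta$ does not distinguish the halves of $c_{\nu^\frown\alpha}$, and (a) holds.

Let $E_v$ be equality of types over $\mathcal B_v$. It has at most $\mu$ classes. In the situation of (b), part (1) gives an elementary map that fixes $c$ and $c'$ and sends $b$ into $\mathcal B_{u\cap w}\subseteq\mathcal B_{u\cap J^\delta}$. This proves (b). ∎

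## References

Results of [HS1], [HS2] and [HS3] are numbered as in the arXiv versions.

[GL] R. Grossberg and O. Lessmann, Abstract decomposition theorem and applications, arXiv:math/0509707.

[HM] L. Harrington and M. Makkai, An exposition of Shelah's "main gap", Notre Dame Journal of Formal Logic, vol. 26, 1985, 139–177.

[Hy] T. Hyttinen, On nonstructure of elementary submodels of a stable homogeneous structure, Fundamenta Mathematicae, vol. 156, 1998, 167–182.

[HS1] T. Hyttinen and S. Shelah, Strong splitting in stable homogeneous models, Annals of Pure and Applied Logic, vol. 103, 2000, 201–228; arXiv:math/9911229.

[HS2] T. Hyttinen and S. Shelah, On the number of elementary submodels of an unsuperstable homogeneous structure, Mathematical Logic Quarterly, vol. 44, 1998, 354–358; arXiv:math/9702228.

[HS3] T. Hyttinen and S. Shelah, Main gap for locally saturated elementary submodels of a homogeneous structure, Journal of Symbolic Logic, vol. 66, 2001, 1286–1302; arXiv:math/9804157.

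[LS] M. C. Laskowski and S. Shelah, **P**-NDOP and **P**-decompositions of $\aleph_\epsilon$-saturated models of superstable theories, arXiv:1206.6028.

[Sh1] S. Shelah, Finite diagrams stable in power, Annals of Mathematical Logic, vol. 2, 1970, 69–118.

[Sh2] S. Shelah, Classification Theory, 2nd ed., North-Holland, Amsterdam, 1990.
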